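\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\bL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\dv}{\operatorname{div}}

\title{On the Path Regularity of Degenerate Linear Stochastic Evolution Equations with Jumps}
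\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear stochastic evolution equations with jumps whose operators are dissipative, but not coercive, in two spaces $H^0$ and $H^\alpha$ of a Hilbert scale. For every $\alpha>0$ we prove that the vanishing viscosity approximations converge and that their limit is strongly right-continuous in $H^\alpha$. Below the level $\alpha$, the limit is strongly c\`adl\`ag with no loss of regularity. Examples show that left limits and the second moment of the supremum can fail to exist in $H^\alpha$, and that the known range of uniqueness is optimal. As an application, we construct solutions of degenerate systems of stochastic integro-differential equations (SIDEs) that are strongly c\`adl\`ag in the same Sobolev space $H^s_p$, $1<p<\infty$, as their initial values, and we identify the smoothness required of the jump coefficient.
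\end{abstract}

\tableofcontents

\section{Introduction}

Fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathbf P)$ satisfying the usual conditions and a Hilbert scale $(H^\lambda)_{\lambda\in\R}$. We study the equation
\begin{equation}\label{SEE}
du_t=(\cL_tu_t+f_t)\,dV_t+(\cM_tu_{t-}+g_t)\,dM_t,\qquad u_0=\varphi .
\end{equation}
Here $V$ is a continuous increasing process, $M$ is a cylindrical martingale that may jump, and $\cL$ and $\cM$ are random linear operators of orders $2\mu$ and $\mu$. In place of coercivity, we assume only that
\begin{equation}\label{diss}
2(v,\cL_tv)_\lambda+|\cM_tv|_\lambda^2\le L|v|_\lambda^2\qquad\text{for }\lambda=0\text{ and }\lambda=\alpha .
\end{equation}

J.-M. Leahy and R. Mikulevi\v{c}ius \cite{LM15} proved that if $\alpha\ge\mu$, then data of regularity $\alpha$ give rise to a unique solution, which is strongly c\`adl\`ag in $H^{\alpha'}$ for all $\alpha'<\alpha$. Under a supplementary structural assumption, they showed that it is weakly c\`adl\`ag in $H^\alpha$ and that $\E\sup_t|u_t|_\alpha^2<\infty$. One would like \eqref{diss} alone to yield, for every $\alpha>0$, a unique solution that is strongly c\`adl\`ag in $H^\alpha$ and has a square integrable supremum. We determine how much of this statement is true.
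\begin{itemize}
\item For every $\alpha>0$, the viscous approximations converge. Their limit is strongly right-continuous in $H^\alpha$, has strong left limits outside a countable predictable set, and its supremum lies in weak $L^2$ (Theorem \ref{thm:main}).
\item Condition \eqref{diss} propagates to all $\lambda\in[0,\alpha]$. For $\lambda<\alpha$ there is no loss: the solution is strongly c\`adl\`ag in the space $H^\lambda$ of its initial value. This property survives a class of rough perturbations (Theorem \ref{thm:noloss}).
\item The rest of the statement is false, even for constant operators. Left limits in $H^\alpha$ need not exist, $\E\sup_t|u_t|_\alpha^2$ can be infinite, and uniqueness can fail for any $\alpha<\mu$ (Theorem \ref{thm:sharp}).
\end{itemize}

Degenerate equations in Hilbert scales with continuous noise are treated by B.L. Rozovski\u{\i} in \cite{Ro90}. The deterministic prototype of our results is T. Kato's theory \cite{Ka70,Ka73}, in which right-continuity in the smaller space follows from a norm inequality, and full continuity from a bounded commutator condition. Our main tool is a family of quadratic $K$-functionals, which is classical in interpolation theory (see \cite{Do67}). A related regularization of the energy was used by A.M. Chebotarev and F. Fagnola \cite{CF98} for quantum dynamical semigroups. We show that these functionals produce an increasing family of supermartingales, and we then apply a theorem of P.-A. Meyer.

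Our application is to the system of SIDEs of \cite{LM15}, which is motivated by non-linear filtering and is written out in \eqref{SIDE} below. The $L_2$-theory of such equations is due to \cite{LM15} and, independently, to K. Dareiotis \cite{Da14}. For $p\ge2$, the $L_p$-theory was developed by M. Gerencs\'er, I. Gy\"ongy, and N.V. Krylov \cite{GGK15} for systems without jumps, and by I. Gy\"ongy and S. Wu \cite{GW21} for scalar equations with jumps. Filtering densities are studied by F. Germ and I. Gy\"ongy in \cite{GG22}. For initial values in $W^m_p$, $m\ge1$, these works give weakly c\`adl\`ag paths in $W^m_p$, and strongly c\`adl\`ag paths only in spaces of lower order.

We prove that the paths are strongly c\`adl\`ag in the top space, for systems and for all $p\in(1,\infty)$ (Theorem \ref{thm:SIDE}). For jumps of activity index $\beta\in[0,2]$, we also lower the H\"older regularity required of the jump coefficient from $m+\beta/2$ in \cite{LM15} to $m+(\beta-1)^+$. This is optimal when $m\ge2$ and $\beta>1$ (Theorem \ref{thm:coef}). For $p<2$ the result is less complete: the free term in the continuous martingale part must vanish, and we do not prove uniqueness among all weak solutions.

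Section \ref{sec:abs} is devoted to \eqref{SEE} and Section \ref{sec:SIDE} to SIDEs.

\section{Degenerate equations in a Hilbert scale}\label{sec:abs}

\subsection{Notation and definitions}

Let $\Lambda\ge I$ be a self-adjoint operator in a separable real Hilbert space $H^0$. Let $H^\lambda$, $\lambda\in\R$, be the associated scale, with inner product $(u,v)_\lambda=(\Lambda^\lambda u,\Lambda^\lambda v)_0$ and norm $|\cdot|_\lambda$. The same bracket denotes the duality between $H^{\lambda+r}$ and $H^{\lambda-r}$. We fix $\mu>0$. The process $V$ is continuous, adapted, and increasing, with $V_0=0$ and $V_T\le C$, and ``a.e.'' refers to $dV_t\,d\mathbf P$. Integrals against $dV$ without limits are over $[0,T]$. The letter $N$ stands for constants that may change from line to line.

The cylindrical martingale $M$ is as in \cite{MR99} and \cite[Section 2.1]{LM15}. It comes with a predictable field $U_t$ of separable Hilbert spaces. We denote the norm of the Hilbert tensor product $H^\lambda\otimes U_t$ again by $|\cdot|_\lambda$. Let $\bL^\lambda$ be the space of predictable processes $G$, with values in $H^\lambda$ or in $H^\lambda\otimes U_t$ according to the context, such that $\E\int|G|_\lambda^2\,dV<\infty$. In the second case, $\int_0^tG\,dM$ is a c\`adl\`ag $H^\lambda$-valued martingale with predictable quadratic variation $\int_0^t|G|^2_\lambda\,dV$, and the integral commutes with bounded operators acting on the first factor.

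Let $\cW^\lambda$ be the space of adapted, strongly c\`adl\`ag, $H^\lambda$-valued processes that agree a.e.\ with an element of $\bL^{\lambda+\mu}$. Since $V$ is continuous, we may omit left limits in integrands. The operators $\cL_t:H^\mu\to H^{-\mu}$ and $\cM_t:H^\mu\to H^0\otimes U_t$ are linear and predictable.

\begin{definition}\label{def:sol}
A solution of \eqref{SEE} is a process $u\in\cW^0$ that satisfies the integral form of \eqref{SEE} in $H^{-\mu}$, almost surely for all $t\le T$.
\end{definition}

\begin{assumption}[$\lambda$]\label{A}
There is a constant $L$ such that a.e., for all $v\in H^{\lambda+\mu}$,
\[
|\cL_tv|_{\lambda-\mu}\le L|v|_{\lambda+\mu},\qquad |\cM_tv|_\lambda\le L|v|_{\lambda+\mu},\qquad 2(v,\cL_tv)_\lambda+|\cM_tv|_\lambda^2\le L|v|_\lambda^2 .
\]
\end{assumption}

Under this assumption, we define the positive quadratic form
\[
\cE^\lambda_t(v)=(L+1)|v|_\lambda^2-2(v,\cL_tv)_\lambda-|\cM_tv|^2_\lambda\ge|v|_\lambda^2,\qquad v\in H^{\lambda+\mu}.
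\]

\begin{definition}
Data $(\varphi,f,g)\in L^2(\Omega,\mathcal F_0;H^\lambda)\times\bL^{\lambda-\mu}\times\bL^\lambda$ are \emph{$\lambda$-admissible} if, possibly after enlarging $L$, there is a predictable $\bar f\ge0$ with $\E\int\bar f\,dV<\infty$ such that a.e., for all $v\in H^{\lambda+\mu}$,
\[
2(v,\cL_tv+f_t)_\lambda+|\cM_tv+g_t|_\lambda^2\le L|v|_\lambda^2+\bar f_t .
\]
\end{definition}

The main assumption of \cite{LM15} implies Assumption \ref{A}$(\lambda)$ and $\lambda$-admissibility for both $\lambda=0$ and $\lambda=\alpha$. We use two standard results, in the form for cylindrical martingales employed there.
\begin{enumerate}[(A)]
\item \cite[Theorem 2]{GK82}. If $v\in\cW^\lambda$ and $dv=F\,dV+G\,dM$ with $F\in\bL^{\lambda-\mu}$ and $G\in\bL^\lambda$, then $|v_t|_\lambda^2-\int_0^t(2(v,F)_\lambda+|G|_\lambda^2)\,dV$ is a local martingale.
\item \cite[Theorems 2.9, 2.10, and 4.1]{Gy82}. Let Assumption \ref{A}$(\lambda)$ hold, and let $(\varphi,f,g)\in L^2(\Omega,\mathcal F_0;H^\lambda)\times\bL^{\lambda-\mu}\times\bL^\lambda$. For $\nu\in(0,1]$, the coercive equation
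\begin{equation}\label{visc}
du^\nu=(\cL u^\nu-\nu\Lambda^{2\mu}u^\nu+f)\,dV+(\cM u^\nu+g)\,dM,\qquad u_0^\nu=\varphi,
\end{equation}
has a unique solution $u^\nu\in\cW^\lambda$, and $\E\sup_t|u^\nu_t|_\lambda^2<\infty$.
\end{enumerate}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\alpha>0$, let Assumption \ref{A}$(\lambda)$ hold for $\lambda\in\{0,\alpha\}$, and let the data be $\alpha$-admissible. Set $\Xi=|\varphi|_\alpha^2+\int\bar f\,dV$ and $\vartheta=\min(1,\alpha/\mu)$. Then the following hold with $N=N(L,C,\vartheta)$.
\begin{enumerate}[(i)]
\item There is an adapted c\`adl\`ag $H^0$-valued process $u$ such that
\[
\E\sup_{t\le T}|u^\nu_t-u_t|_0\le N\nu^{\vartheta/2}(\E\Xi)^{1/2}.
\]
If $\alpha\ge\mu$, then $u$ is the unique solution of \eqref{SEE}.
\item Almost surely, $u_t\in H^\alpha$ for all $t$, the path of $u$ is strongly right-continuous with weak left limits in $H^\alpha$, and $t\mapsto|u_t|_\alpha$ is c\`adl\`ag. For all stopping times $\tau\le T$, all $r>0$, and all $q\in(0,2)$,
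\[
\E|u_\tau|_\alpha^2+r^2\mathbf P\Big(\sup_{t\le T}|u_t|_\alpha>r\Big)\le N\E\Xi,\qquad \E\sup_{t\le T}|u_t|_\alpha^q\le N(L,C,q)\,\E\Xi^{q/2}.
\]
\item The process $\delta_t=\lim_{s\uparrow t}|u_s|_\alpha^2-|u_{t-}|_\alpha^2$ is non-negative and predictable. It vanishes exactly when $u$ has a strong left limit in $H^\alpha$ at $t$, and $\E\sum_{0<t\le T}\delta_t\le N\E\Xi$.
\end{enumerate}
\end{theorem}

Given a level $\lambda$, we define $\cM_t^*:H^\lambda\otimes U_t\to H^{\lambda-\mu}$ by $(v,\cM_t^*g)_\lambda=(\cM_tv,g)_\lambda$.

\begin{theorem}\label{thm:noloss}
Let Assumption \ref{A}$(\lambda)$ hold for $\lambda\in\{0,\alpha\}$.
\begin{enumerate}[(i)]
\item It then holds for all $\lambda\in[0,\alpha]$, with the same constant.
\item Let $0\le\lambda<\alpha$ and suppose that
\begin{equation}\label{Mlow}
|\cM_tv|_{\lambda-\mu}\le L|v|_\lambda,
\end{equation}
which is automatic if $\lambda\ge\mu$. Let $\varphi\in L^2(\Omega,\mathcal F_0;H^\lambda)$, $g\in\bL^\lambda$, and $f+\cM^*g\in\bL^\lambda$; for instance, $f\in\bL^\lambda$ and $g\in\bL^{\lambda+\mu}$. Then $\E\sup_t|u_t^\nu-u_t|_\lambda\to0$ as $\nu\to0$, for a process $u$ that is strongly c\`adl\`ag in $H^\lambda$. If $\lambda\ge\mu$, then $u$ is the unique solution of \eqref{SEE}.
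\item The convergence in (ii), to a strongly c\`adl\`ag limit, persists when $(\cL,\cM)$ is replaced in \eqref{visc} by $(\cL+\cB,\cM+\cC)$. Here $\cB$ and $\cC$ are predictable linear operators such that, for some constant $L_1$, a.e.\ and for all $v\in H^{\lambda+\mu}$,
\begin{equation}\label{pert}
|\cC_tv|_\lambda\le L_1|v|_\lambda,\qquad |\cB_tv+\cM_t^*\cC_tv|_\lambda^2\le L_1\cE_t^\lambda(v).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\alpha,\mu>0$, $V_t=t$, and $f=g=0$. Each of the following occurs for some scale and some non-random, time-independent operators that satisfy Assumption \ref{A}$(\lambda)$ for $\lambda\in\{0,\alpha\}$.
\begin{enumerate}[(i)]
\item If $\alpha\ge\mu$: the solution satisfies $|u_t|_\alpha\le1$ for all $t$, but with positive probability it has no strong left limit in $H^\alpha$ at some time.
\item If $\alpha\ge\mu$: $\varphi\in H^\alpha$ is non-random, but $\E\sup_t|u_t|_\lambda^2=\infty$ for all $\lambda>\alpha-\mu$.
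\item If $\alpha<\mu$: $\cM=0$, the operator $\cL:H^{r+2\mu}\to H^r$ is bounded for all $r\in\R$, and the equation $\dot u=\cL u$, $u_0=0$, has a non-zero solution in $C([0,T];H^\alpha)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\alpha<\mu$, the operators need not be defined on $H^\alpha$. Whenever they extend to uniformly bounded operators from $H^\alpha$ into $H^{-r}$ and $H^{-r}\otimes U_t$ for some $r$, the weak convergence argument below shows that the process $u$ of Theorem \ref{thm:main} satisfies \eqref{SEE} in $H^{-r}$. Vanishing viscosity thus selects a solution in a range where uniqueness fails. It does not do so for $\alpha=0$, by \cite[Theorem B]{CCS23}. Theorem \ref{thm:sharp}(ii) also shows that the bound on $\E\sup_t|u_t|^2_{\alpha-\mu}$ in \cite{LM15} is best possible.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:gron}
Let $X\ge0$ satisfy $dX=\xi\,dV+dm$, where $m$ is a local martingale and $\xi\le LX-D+a$ with $D,a\ge0$. Suppose that $A=X_0+\int a\,dV$ is integrable. Then $e^{-LV_t}X_t+\int_0^te^{-LV}(D-a)\,dV$ is a supermartingale, and
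\[
\sup_t\E X_t+\E\int(X+D)\,dV+\Big(\E\sup_tX_t^{1/2}\Big)^2\le N(L,C)\,\E A .
\]
\end{lemma}

\begin{proof}
The process in question is a local supermartingale bounded below by $-A$, and hence a supermartingale. Applying this with $(L+1,D+X)$ in place of $(L,D)$ bounds the first two terms. Applying it with $D=0$ shows that $e^{-LV_t}X_t+\E[\int_t^Te^{-LV}a\,dV|\mathcal F_t]$ is a non-negative supermartingale. Therefore $r\mathbf P(\sup_tX_t>r)\le N\E A$ for all $r>0$, which bounds the third term.
\end{proof}

For $\varepsilon>0$, set
\[
J_\varepsilon=(I+\varepsilon\Lambda^{2\alpha})^{-1},\qquad [v,w]_\varepsilon=(\Lambda^{2\alpha}J_\varepsilon v,w)_0,\qquad [v]_\varepsilon^2=[v,v]_\varepsilon .
\]
Each $[\cdot]_\varepsilon$ is an equivalent norm on $H^0$. As $\varepsilon\downarrow0$, we have $[v]_\varepsilon\uparrow|v|_\alpha$, where $|v|_\alpha=\infty$ if $v\notin H^\alpha$.

\begin{lemma}\label{lem:K}
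Under the hypotheses of Theorem \ref{thm:main}, a.e., for all $v\in H^\mu$ and $\varepsilon>0$,
\[
2[v,\cL v+f]_\varepsilon+[\cM v+g]_\varepsilon^2\le L[v]_\varepsilon^2+\bar f .
\]
\end{lemma}

\begin{proof}
Put $v_1=J_\varepsilon v\in H^{\mu+2\alpha}$ and $v_0=v-v_1=\varepsilon\Lambda^{2\alpha}v_1\in H^\mu$. Then
\[
[v,\cdot]_\varepsilon=(v_1,\cdot)_\alpha=\varepsilon^{-1}(v_0,\cdot)_0,\qquad [v]_\varepsilon^2=|v_1|_\alpha^2+\varepsilon^{-1}|v_0|_0^2 .
\]
Moreover, $[w_0+w_1]_\varepsilon^2\le|w_1|_\alpha^2+\varepsilon^{-1}|w_0|_0^2$ for all $w_0,w_1$. This follows from the spectral theorem and the inequality $\frac{x}{1+\varepsilon x}|y_0+y_1|^2\le x|y_1|^2+\varepsilon^{-1}|y_0|^2$, $x>0$. The left side of the claim is therefore at most
\[
\big\{2(v_1,\cL v_1+f)_\alpha+|\cM v_1+g|_\alpha^2\big\}+\varepsilon^{-1}\big\{2(v_0,\cL v_0)_0+|\cM v_0|_0^2\big\}\le L|v_1|_\alpha^2+\bar f+L\varepsilon^{-1}|v_0|_0^2 .\qedhere
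\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i)$ By (A) with $\lambda=\alpha$ and Lemma \ref{lem:gron},
\begin{equation}\label{apriori}
\E\int\big(|u^\nu|_\alpha^2+\nu|u^\nu|_{\alpha+\mu}^2\big)\,dV\le N\E\Xi .
\end{equation}
The spectral theorem gives $\nu^{1-\vartheta}|v|_\mu^2\le|v|_\alpha^2+\nu|v|^2_{\alpha+\mu}$, so that $\nu\E\int|u^\nu|_\mu^2\,dV\le N\nu^\vartheta\E\Xi$. Let $\nu/2\le\nu'\le\nu$ and $w=u^\nu-u^{\nu'}$. By (A), the drift of $|w|_0^2$ equals
\[
(L+1)|w|_0^2-\cE^0(w)-2\nu'|w|_\mu^2-2(\nu-\nu')(w,u^\nu)_\mu\le(L+1)|w|_0^2-\cE^0(w)+\nu|u^\nu|_\mu^2 .
\]
Introduce the norm
\[
\|w\|_*=\sup_t(\E|w_t|_0^2)^{1/2}+\E\sup_t|w_t|_0+\Big(\E\int\cE^0(w)\,dV\Big)^{1/2}.
\]
Lemma \ref{lem:gron} yields
\begin{equation}\label{cauchy}
\|u^\nu-u^{\nu'}\|_*\le N\nu^{\vartheta/2}(\E\Xi)^{1/2}.
\end{equation}
Summing along $\nu,\nu/2,\nu/4,\dots$ extends \eqref{cauchy} to all $\nu'\le\nu$. This gives the limit $u$ and the stated rate.

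If $\alpha\ge\mu$, then \eqref{apriori} shows that $u^\nu\to u$ weakly in $\bL^\mu$. For fixed $t$, the map $v\mapsto\int_0^t\cL v\,dV+\int_0^t\cM v\,dM$ is bounded and linear from $\bL^\mu$ to $L^2(\Omega;H^{-\mu})$, and the viscous term is $O(\nu)$ in the latter space. Hence $u$ satisfies \eqref{SEE} for each $t$, and for all $t$ simultaneously by right-continuity. Uniqueness follows by applying (A) and Lemma \ref{lem:gron} to the difference of two solutions.

$(ii)$ Apply (A) with $\lambda=0$ to $(\Lambda^{2\alpha}J_\varepsilon)^{1/2}u^\nu$. The viscous term contributes $-2\nu[\Lambda^\mu u^\nu]_\varepsilon^2\le0$. By Lemmas \ref{lem:K} and \ref{lem:gron}, $e^{-LV_t}[u_t^\nu]_\varepsilon^2-\int_0^te^{-LV}\bar f\,dV$ is a supermartingale. By \eqref{cauchy}, $[u_t^\nu]_\varepsilon^2\to[u_t]_\varepsilon^2$ in $L^1(\Omega)$ for each $t$. Consequently
\[
Y^\varepsilon_t=e^{-LV_t}[u_t]_\varepsilon^2-\int_0^te^{-LV}\bar f\,dV
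\]
is a c\`adl\`ag supermartingale. Let $n_t$ be the c\`adl\`ag martingale with terminal value $\int e^{-LV}\bar f\,dV$. As $\varepsilon\downarrow0$, the non-negative supermartingales $Y^\varepsilon+n$ increase, for every $(\omega,t)$, to $Y+n$, where
\[
Y_t=e^{-LV_t}|u_t|_\alpha^2-\int_0^te^{-LV}\bar f\,dV .
\]
Meyer's theorem \cite[Theorem VI.18]{DM82} states that the limit of an increasing sequence of non-negative c\`adl\`ag supermartingales has almost surely c\`adl\`ag paths, with values in $[0,\infty]$. Thus $Y+n$ is a c\`adl\`ag non-negative supermartingale. It dominates $e^{-LC}|u|_\alpha^2$, and $\E(Y_0+n_0)\le\E\Xi$.

The maximal inequality now gives the weak type bound, so that $\sup_t|u_t|_\alpha<\infty$ almost surely. Optional stopping gives $\E|u_\tau|_\alpha^2\le e^{LC}\E(|\varphi|^2_\alpha+\int_0^\tau\bar f\,dV)$. The bound on the $q$-th moment then follows from Lenglart's domination inequality \cite{Le77}.

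A path that is c\`adl\`ag in $H^0$ and bounded in $H^\alpha$ is weakly c\`adl\`ag in $H^\alpha$. Since $|u_t|_\alpha$ is c\`adl\`ag, and weak convergence together with convergence of norms implies strong convergence, $u$ is strongly right-continuous.

$(iii)$ Since $u_s\to u_{t-}$ weakly in $H^\alpha$ as $s\uparrow t$, we have $\delta_t=\lim_{s\uparrow t}|u_s-u_{t-}|_\alpha^2$. Predictability is clear from the definition of $\delta$. Write the Doob--Meyer decomposition $Y=Y_0+m-A$, with $m$ a local martingale and $A$ predictable and increasing. Since $Y+n\ge0$, we have $\E A_T\le\E\Xi$.

Let $\tau$ be a predictable time. The martingale part of $u^\nu$ has continuous predictable quadratic variation, so $u^\nu$ does not jump at $\tau$. By (i), $u_\tau=u_{\tau-}$ almost surely. Therefore $\Delta Y_\tau=-e^{-LV_\tau}\delta_\tau$, and conditioning on $\mathcal F_{\tau-}$ gives $\Delta A_\tau=e^{-LV_\tau}\delta_\tau$. By the predictable section theorem, $\Delta A=e^{-LV}\delta$. Hence $\E\sum_t\delta_t\le e^{LC}\E\Xi$.
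\end{proof}

\subsection{Proof of Theorem \ref{thm:noloss}}

$(i)$ The two norm bounds follow by interpolation. For $\lambda=\theta\alpha$ with $0<\theta<1$, the spectral theorem gives
\[
(v,w)_\lambda=\frac{\sin\pi\theta}{\pi}\int_0^\infty[v,w]_\varepsilon\,\varepsilon^{-\theta}\,d\varepsilon .
\]
The integral converges absolutely if $v\in H^{\lambda+r}$ and $w\in H^{\lambda-r}$ for some $r\ge0$. It remains to integrate the inequality of Lemma \ref{lem:K}, with $f=g=\bar f=0$, against $\varepsilon^{-\theta}d\varepsilon$.

\medskip
$(ii)$ The data are $\lambda$-admissible, so the last assertion is contained in Theorem \ref{thm:main}(i). For the rest, (i) allows us to shift the scale and assume that $\lambda=0$.

We parametrize the data by $\mathsf D=(\varphi,F,g)$, where $F=f+\cM^*g$. These triples form the Hilbert space $\mathbb D=L^2(\Omega,\mathcal F_0;H^0)\times\bL^0\times\bL^0$. Write $S_\nu\mathsf D=u^\nu$. The drift of $|u^\nu|_0^2$ is at most
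\begin{equation}\label{drift}
(L+1)|u^\nu|_0^2-\cE^0(u^\nu)+2(u^\nu,F)_0+|g|_0^2 .
\end{equation}
By Lemma \ref{lem:gron}, $\|S_\nu\mathsf D\|_*\le N\|\mathsf D\|_{\mathbb D}$ uniformly in $\nu$.

We claim that $\alpha$-admissible data are dense in $\mathbb D$. Let $P_R=1_{[1,R]}(\Lambda)$. By \eqref{Mlow}, we have $\cM^*P_Rg\in\bL^0$ and $|(\cM v,P_Rg)_\alpha|\le L|v|_0|P_Rg|_{2\alpha+\mu}$. Therefore the data
\[
\varphi'=P_R\varphi,\qquad f'=P_{R'}(F-\cM^*P_Rg),\qquad g'=P_Rg
\]
are $\alpha$-admissible. The triple $(\varphi',f'+\cM^*g',g')$ tends to $\mathsf D$ when first $R'\to\infty$ and then $R\to\infty$, which proves the claim.

By \eqref{cauchy} and the uniform bound, $S_\nu\mathsf D$ is Cauchy in $\|\cdot\|_*$ as $\nu\to0$, for every $\mathsf D\in\mathbb D$. This proves (ii).

\medskip
$(iii)$ By \eqref{pert}, $2(v,\cB v)_0+2(\cM v,\cC v)_0\le\cE^0(v)+L_1|v|_0^2$. Also $\cE^0(v)\le N|v|_\mu^2$. The perturbed pair therefore satisfies Assumption \ref{A}$(0)$ with a larger constant, and its viscous equation has a solution $\tilde u^\nu\in\cW^0$. For $\kappa\ge4(L+1)$, introduce the norms
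\begin{align*}
\|\mathsf D\|_\kappa^2&=\E|\varphi|_0^2+\E\int e^{-\kappa V}\Big(\frac2\kappa|F|_0^2+|g|_0^2\Big)dV,\\
\|v\|_{(\kappa)}^2&=\E\int e^{-\kappa V}\Big(\frac\kappa4|v|_0^2+\cE^0(v)\Big)dV .
\end{align*}
The first is equivalent to the norm of $\mathbb D$, and the second is dominated by $\|\cdot\|_*$. From \eqref{drift} and the supermartingale assertion of Lemma \ref{lem:gron}, with $\kappa$ in place of $L$, we get $\|S_\nu\mathsf D\|_{(\kappa)}\le\|\mathsf D\|_\kappa$.

Let $Qv=(0,\cB v+\cM^*\cC v,\cC v)$. By \eqref{pert}, we can fix $\kappa$ so large that $\|Qv\|_\kappa\le\frac12\|v\|_{(\kappa)}$. The operators $QS_\nu$ on $\mathbb D$ then have norm at most $1/2$, and by (ii) they converge strongly as $\nu\to0$. Now $\tilde u^\nu=S_\nu\mathsf D_\nu$, where $\mathsf D_\nu=\mathsf D+Q\tilde u^\nu$. Hence
\[
\mathsf D_\nu=\sum_{j\ge0}(QS_\nu)^j\mathsf D
\]
converges in $\mathbb D$ as $\nu\to0$. It follows that $\tilde u^\nu$ is Cauchy in $\|\cdot\|_*$.\qed

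\subsection{Proof of Theorem \ref{thm:sharp}}

Let $H^0=\ell_2$, with standard basis $(e_n)_{n\ge1}$. The first and third examples are built on the classical explosive birth process.

\medskip
$(i)$ Let $r_n=2^{n^2}$ and $\Lambda^{2\mu}e_n=r_ne_n$. The vectors $b_n=\Lambda^{-\alpha}e_n$ form an orthonormal basis of $H^\alpha$. Define linear operators $A_n$ by
\[
A_nb_n=b_{n+1},\qquad A_nb_{n+1}=0,\qquad A_nb_j=b_j\quad(j\ne n,n+1).
\]
Let $\mathsf N^n$ be independent Poisson processes with rates $r_n$. Put $U_t=\ell_2$ and
\[
M^n_t=r_n^{-1/2}(\mathsf N^n_t-r_nt),\qquad \cL=\sum_nr_n(A_n-I),\qquad \cM v=\big(r_n^{1/2}(A_n-I)v\big)_n .
\]

Let $\lambda\in[0,\alpha]$, and let $\Pi_n$ be the orthogonal projection onto the span of $e_n$ and $e_{n+1}$. Since $|b_{n+1}|_\lambda\le|b_n|_\lambda$, each $A_n$ is a contraction of $H^\lambda$. Also,
\[
A_n-I=\Pi_n(A_n-I)\Pi_n,\qquad \sum_nr_n|\Pi_nv|_\lambda^2\le2|v|^2_{\lambda+\mu}.
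\]
These facts give the norm bounds in Assumption \ref{A}$(\lambda)$, and
\[
2(v,\cL v)_\lambda+|\cM v|_\lambda^2=\sum_nr_n\big(|A_nv|_\lambda^2-|v|_\lambda^2\big)\le0 .
\]

Start a process $u$ at $b_1$. From $b_n$, let it move to $b_{n+1}$ at the next jump of $\mathsf N^n$, unless $n\ge2$ and $\mathsf N^{n-1}$ jumps first, in which case it is absorbed at $0$. If infinitely many moves occur in finite time, set $u=0$ from their accumulation time onward. This process is bounded in $H^\alpha\subset H^\mu$, and it is c\`adl\`ag in $H^0$ because $|b_n|_0\to0$. Each of its coordinates satisfies the corresponding coordinate of $du=\sum_n(A_n-I)u_{t-}\,d\mathsf N^n$, which involves at most two Poisson processes. Thus $u$ is the solution of \eqref{SEE} with $\varphi=b_1$.

The probability that $u$ visits every $b_n$ is $\prod_{n\ge2}r_n/(r_n+r_{n-1})>0$. Conditionally on this event, the holding times are independent exponential variables with summable means, so their sum is less than $T$ with positive probability. The path then runs through an orthonormal sequence of $H^\alpha$ as $t$ increases to the accumulation time.

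\medskip
$(ii)$ Let $\Lambda^\mu e_n=2^ne_n$, $\cL=-\frac12\Lambda^{2\mu}$, and $\cM=\Lambda^\mu$, and let $M=w$ be a scalar Wiener process. Then $2(v,\cL v)_\lambda+|\cM v|_\lambda^2=0$ for every $\lambda$. Take $\varphi_n=n^{-1}2^{-n\alpha/\mu}$. The square of the $n$-th coordinate of $u$ is $\varphi_n^2Z_t$, where $Z_t=\exp(2kw_t-2k^2t)$ and $k=2^n$.

Let $Z^*=\sup_{t\le T}Z_t$. Optional stopping gives $r\mathbf P(Z^*\ge r)=\E Z_T1_{\{Z^*\ge r\}}$ for $r\ge1$. Hence
\[
\E Z^*=1+\E Z_T\log Z^*\ge\E Z_T\log Z_T=2k^2T .
\]
Therefore $\E\sup_t|u_t|_\lambda^2\ge2T\sup_nn^{-2}4^{n(\lambda+\mu-\alpha)/\mu}$, which is infinite if $\lambda>\alpha-\mu$.

\medskip
$(iii)$ Let $\Lambda^\mu e_n=2^ne_n$ and $(\cL v)_n=4^n(2v_{n+1}-v_n)$. The mapping properties of $\cL$ are clear. For $\lambda\ge0$ and $y_n=2^{n(1+\lambda/\mu)}v_n$, we have
\[
(v,\cL v)_\lambda=\sum_n\big(2^{-\lambda/\mu}y_ny_{n+1}-y_n^2\big)\le0 .
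\]
Let $E_j$ be independent exponential variables with rates $4^j$, and let $p_n(t)=\mathbf P(\sum_{j\ge n}E_j\le t)$. Then $p_n(0)=0$, $0<p_n(t)\le1$ for $t>0$, and $\dot p_n=4^n(p_{n+1}-p_n)$. Thus $u_t=(2^{-n}p_n(t))_n$ is a non-zero solution. It is continuous in $H^\alpha$ because $\alpha<\mu$.\qed

\section{On the $L_p$-Sobolev theory for degenerate SIDEs}\label{sec:SIDE}

\subsection{Statement of main results}

Let $w^\varrho$, $\varrho\ge1$, be continuous local martingales with $d\langle w^\varrho,w^{\varrho'}\rangle=\delta_{\varrho\varrho'}dV$. For $k=1,2$, let $\pi_k(dz)=\pi_{k,t}(dz)$ be a predictable $\sigma$-finite kernel on a countably generated measurable space $Z_k$. Let $\eta$ be an integer-valued random measure on $[0,T]\times Z_1$ with compensator $\pi_1(dz)dV$, and let $\tilde\eta$ be the compensated measure.

The coefficients are jointly measurable in $(\omega,t,x,z)$ and predictable, and $x\in\R^d$. The coefficients $\sigma_k^\varrho$, $b$, $\zeta_k$ are $\R^d$-valued, and $\upsilon_k^\varrho$, $c$, $\rho_k$ are $n\times n$ matrices. Only $\zeta_k$ and $\rho_k$ depend on $z\in Z_k$. We sum over repeated indices $i,j,\varrho$, and we use the $\ell_2$-norm in $\varrho$. Put
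\[
a_k^{ij}=\sigma_k^{i\varrho}\sigma_k^{j\varrho},\qquad \tau_k(x)=x+\zeta_k(x,z),\qquad \cT_kv=v\circ\tau_k .
\]
For $\R^n$-valued functions $v$, define
\begin{align*}
\cL^\circ v&=\tfrac12(a_1^{ij}+a_2^{ij})\partial_{ij}v+b\cdot\nabla v+\sum_{k=1}^2\int_{Z_k}(\cT_kv-v-\zeta_k\cdot\nabla v)\,\pi_k(dz),\\
\cB v&=cv+\sum_{k=1}^2\Big(\upsilon_k^\varrho(\sigma_k^\varrho\cdot\nabla v)+\int_{Z_k}\rho_k(\cT_kv-v)\,\pi_k(dz)\Big),\\
\cM^\circ v&=(\sigma_1\cdot\nabla v,\ \cT_1v-v),\qquad \cC v=(\upsilon_1v,\ \rho_1\cT_1v).
\end{align*}
Let $\cL=\cL^\circ+\cB$ and $\cM=\cM^\circ+\cC$. We consider the system
\begin{equation}\label{SIDE}
\begin{aligned}
du_t&=(\cL u_t+f_t)\,dV_t+(\sigma_1^\varrho\cdot\nabla u_t+\upsilon_1^\varrho u_t+g_t^\varrho)\,dw_t^\varrho\\
&\quad+\int_{Z_1}\big((I+\rho_1)\cT_1u_{t-}-u_{t-}+h_t(z)\big)\,\tilde\eta(dt,dz),\qquad u_0=\varphi .
\end{aligned}
\end{equation}
As in \cite{LM15}, this is an instance of \eqref{SEE}, with $\Lambda=(1-\Delta)^{1/2}$, $\mu=1$, $U_t=\ell_2\oplus L_2(\pi_1)$, and the pair $(g,h)$ in the role of $g$.

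Let $H^s_p$ be the Bessel potential space, with norm $\|v\|_{s,p}=\|\Lambda^sv\|_p$, and let $H^s=H^s_2$. The integral of a scalar product over $\R^d$ is denoted by $(\cdot,\cdot)$. For $r\ge0$, we write $|\cdot|_{r,\infty}$ for the norm of $W^r_\infty$ if $r$ is an integer, and for the H\"older norm of order $r$ otherwise. Fix an integer $m\ge1$ and $\beta\in[0,2]$.

\begin{assumption}[$m,\beta$]\label{B}
There are a constant $N_0$ and predictable functions $K_k(z)\le N_0$ and $l_k(z)$ such that the following hold for all values of the arguments.
\begin{enumerate}[(i)]
\item The norms $|\sigma_1|_{m+1,\infty}$, $|\upsilon_1|_{m+1,\infty}$, $|b|_{m,\infty}$, $|c|_{m,\infty}$, $|\sigma_2|_{1,\infty}$, $|a_2|_{m,\infty}$, $|\upsilon_2|_{0,\infty}$, and $|\upsilon_2^\varrho\sigma_2^{i\varrho}|_{m,\infty}$ are at most $N_0$.
\item $|\zeta_1|_{m+(\beta-1)^+,\infty}\le K_1$, $|\zeta_2|_{m,\infty}\le K_2$, and $\int K_1^\beta\,d\pi_1+\int K_2^2\,d\pi_2\le N_0$, where $0^0=1$.
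\item The maps $\tau_k$ are bijections of $\R^d$ whose inverses have Lipschitz constant at most $N_0$.
\item $|\rho_1|_{m+\beta/2,\infty}\le l_1$, $|\rho_2|_{m,\infty}\le l_2$, and $\int l_1^2\,d\pi_1+\int l_2^2\,d\pi_2\le N_0$.
\end{enumerate}
\end{assumption}

The data $f,g,h$ are predictable and $\varphi$ is $\mathcal F_0$-measurable. We measure them by
\begin{gather*}
\|h\|_{s,p,\pi}=\max_{q\in\{p,\,p\wedge2\}}\Big(\int_{Z_1}\|h(z)\|_{s,p}^q\,\pi_1(dz)\Big)^{1/q},\\
\cK_{s,p}^p=\E\|\varphi\|_{s,p}^p+\E\int\big(\|f\|_{s,p}^p+\|g\|_{s+1,p}^p+\|h\|_{s+\beta/2,p,\pi}^p\big)\,dV .
\end{gather*}

\begin{definition}
An \emph{$L_p$-solution} of \eqref{SIDE} is an adapted c\`adl\`ag $L_p$-valued process $u$ such that $\E\int\|u\|_{1,p}^p\,dV<\infty$ and the integral form of \eqref{SIDE} holds when tested against any $\phi\in C_c^\infty$.
\end{definition}

\begin{theorem}\label{thm:SIDE}
Let Assumption \ref{B}$(m,\beta)$ hold, and let $s\in[1,m]$ and $p\in(1,\infty)$. If $p>2$, suppose that $l_1\le N_0$; if $p<2$, suppose that $g=0$. If $\cK_{s,p}<\infty$, then \eqref{SIDE} has an $L_p$-solution that is strongly c\`adl\`ag in $H^s_p$, and
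\begin{equation}\label{est}
\E\sup_{t\le T}\|u_t\|_{s,p}^p\le N\cK_{s,p}^p,\qquad N=N(d,n,m,s,p,\beta,N_0,C).
\end{equation}
For $p\ge2$, this is the only $L_p$-solution. For $p<2$, it is the limit of the $L_2$-solutions along any approximation of the data, in the norm $\cK_{s,p}$, by smooth data. If $p=2$ and $s=m$, then the viscous approximations \eqref{visc} satisfy $\E\sup_t\|u_t^\nu-u_t\|_{m,2}\to0$.
\end{theorem}

\begin{theorem}\label{thm:coef}
Let $m\ge2$, $\beta\in(1,2]$, and $0\le\gamma<\beta-1$. If the order $m+(\beta-1)^+$ in Assumption \ref{B}(ii) is replaced by $m+\gamma$, then \eqref{est} with $s=m$ and $p=2$ is false.
\end{theorem}

\begin{remark}
Condition (iii) follows from the invertibility condition of \cite{LM15} by Hadamard's theorem. The case $s=m$, $p=2$ thus upgrades the weakly c\`adl\`ag paths obtained there to strongly c\`adl\`ag paths, with less smoothness of $\zeta_1$ and $\sigma_2$. A non-negative matrix function with two bounded derivatives has a Lipschitz square root. Hence condition (i) also covers scalar equations under the stochastic parabolicity condition of \cite{Da14,GGK15,GW21}.

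For $p>2$, the paper \cite{GW21} uses a different norm for $h$, with $s+2$ derivatives and with the $z$-integration inside the spatial norm; we do not claim to contain that class. Theorem 2.1 of \cite{GW21}, in its arXiv version, is stated with $\max(\lceil m\rceil,3)$ derivatives of the jump coefficient. Theorem \ref{thm:coef} with $\beta=2$ shows that for random coefficients and integer $m\ge3$, one more derivative is needed, as is assumed in \cite{Da14,LM15}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:SIDE}}

We drop the index $k$ in statements that hold for both of its values, and we put $\bar l=K+l$. Note that $\int\bar l^2\,d\pi\le N$. The adjoint of $\cT$ is $\cT^*\chi=J\,\chi\circ\tau^{-1}$, where $J=|\det\nabla\tau^{-1}|$ satisfies $|J-1|\le NK$. For $r\in[0,1]$, we have
\begin{equation}\label{diff}
\|\cT\chi-\chi\|_p+\|\cT^*\chi-\chi\|_p\le NK^r\|\chi\|_{r,p},\qquad |\cT^*\chi-\chi|_{0,\infty}\le NK^r|\chi|_{r,\infty}.
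\end{equation}
The second bound is immediate. By interpolation, it suffices to check the first for $r=0$, where it is trivial, and for $r=1$. Call $z$ \emph{small} if $\zeta(\cdot,z)$ has Lipschitz constant at most $1/2$. For other $z$ we have $K\ge1/N$, and there is nothing to prove. For small $z$, the maps $\tau_{(\epsilon)}=x+\epsilon\zeta$, $\epsilon\in[0,1]$, are uniformly bi-Lipschitz, and $\cT\chi-\chi=\int_0^1\zeta\cdot(\nabla\chi)\circ\tau_{(\epsilon)}\,d\epsilon$. The bound for $\cT^*$ then follows by a change of variables.

The second bound in \eqref{diff} implies that for $|\gamma|\le m$ and $\chi\in\{\partial^\gamma\zeta_1,\partial^\gamma\rho_1\}$,
\begin{equation}\label{holder}
\int|\cT_1^*\chi-\chi|_{0,\infty}\,d\pi_1\le N\int\big(K_1^{1+(\beta-1)^+}+K_1^{\beta/2}l_1\big)\,d\pi_1\le N .
\end{equation}

We call a system of the form \eqref{SIDE}, with any number of components, \emph{standard} if it has the given coefficients $\sigma_k,b,\zeta_k$ and its remaining coefficients satisfy
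\begin{equation}\label{std}
|\upsilon_1|_{1,\infty}+|\upsilon_2|_{0,\infty}+|c|_{0,\infty}\le N,\qquad |\rho_k|\le N\bar l_k,\qquad \int|\cT_1^*\rho_1-\rho_1|_{0,\infty}\,d\pi_1\le N .
\end{equation}
By \eqref{holder}, the original system is standard. The adjoint of $\cM^\circ$ at level $0$ is
\[
\cM^{\circ*}(g,h)=-\partial_i(\sigma_1^{i\varrho}g^\varrho)+\int(\cT_1^*h-h)\,d\pi_1 .
\]

\begin{lemma}\label{lem:bdd}
For a standard system, the operators
\[
\cL:H^1_p\to H^{-1}_p,\quad \cM:H^1\to H^0\otimes U_t,\quad \cM^\circ:H^0\to H^{-1}\otimes U_t,\quad \cC:H^0\to H^0\otimes U_t
\]
are uniformly bounded. Moreover, there is a matrix function $\tilde c$ with $|\tilde c|\le N$ such that for $v\in H^1$,
\begin{equation}\label{cancel}
\cB v+\cM^{\circ*}\cC v=\tilde cv+\upsilon_2^\varrho(\sigma_2^\varrho\cdot\nabla v)+\int\rho_2(\cT_2v-v)\,d\pi_2 .
\end{equation}
\end{lemma}

\begin{proof}
For small $z$, let $\cT_{(\epsilon)}$ denote composition with $\tau_{(\epsilon)}$. By \eqref{diff}, with $p'=p/(p-1)$,
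\[
|(\phi,\cT v-v-\zeta\cdot\nabla v)|=\Big|\int_0^1\big(\cT_{(\epsilon)}^*(\zeta^i\phi)-\zeta^i\phi,\partial_iv\big)\,d\epsilon\Big|\le NK^2\|\phi\|_{1,p'}\|v\|_{1,p}.
\]
For other $z$, the same bound holds because $K\ge1/N$. The remaining bounds follow from \eqref{diff} and integration by parts. Since $\cT_1^*(\rho_1\cT_1v)=(\cT_1^*\rho_1)v$, identity \eqref{cancel} holds with
\[
\tilde c=c-\partial_i(\sigma_1^{i\varrho}\upsilon_1^\varrho)+\int(\cT_1^*\rho_1-\rho_1)\,d\pi_1 .\qedhere
\]
\end{proof}

Let $\cD v=(c_\gamma\partial^\gamma v)_{|\gamma|\le m}$, where the constants $c_\gamma>0$ are chosen so that $\cD^*\cD=\Lambda^{2m}$. The idea of passing to a system for $\cD v$ is taken from \cite{GGK15,LM15}.

\begin{lemma}\label{lem:D}
There is a standard system, with operators $\hat\cL=\cL^\circ+\hat\cB$ and $\hat\cM=\cM^\circ+\hat\cC$, such that $\cD\cL v=\hat\cL\cD v$ and $\cD\cM v=\hat\cM\cD v$ for all $v\in H^{m+1}$.
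\end{lemma}

\begin{proof}
By density and Lemma \ref{lem:bdd}, we may take $v\in C_c^\infty$. We ignore the constants $c_\gamma$, which only rescale the components, and write $v_\gamma=\partial^\gamma v$. Leibniz's rule and the identity $\partial_la^{ij}\partial_{ij}=2(\partial_l\sigma^{j\varrho})\sigma^{i\varrho}\partial_{ij}$ give
\begin{align*}
\partial^\gamma\big(\tfrac12a^{ij}\partial_{ij}v+\upsilon^\varrho(\sigma^\varrho\cdot\nabla v)\big)
&=\tfrac12a^{ij}\partial_{ij}v_\gamma+\upsilon^\varrho(\sigma^\varrho\cdot\nabla v_\gamma)\\
&\quad+\sum_{l,j}\gamma_l\,\partial_l\sigma^{j\varrho}\,(\sigma^\varrho\cdot\nabla v_{\gamma-e_l+e_j})+\cdots .
\end{align*}
The dots denote a linear combination of components of $\cD v$ with bounded coefficients. We therefore define the matrix $\hat\upsilon_2$ by
\[
(\hat\upsilon_2\cD v)_\gamma=\upsilon_2v_\gamma+\sum_{l,j}\gamma_l\,\partial_l\sigma_2^j\,v_{\gamma-e_l+e_j}.
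\]
We define $\hat\upsilon_1$ by Leibniz's rule, so that $\cD(\sigma_1\cdot\nabla v+\upsilon_1v)=\sigma_1\cdot\nabla\cD v+\hat\upsilon_1\cD v$. This matrix is bounded and Lipschitz. It is given by the analogous expression plus terms involving $v_\delta$ with $|\delta|<m$, whose gradients are components of $\cD v$. All terms left over, including those coming from $b$ and $c$, go into $\hat c$.

For the non-local terms, the chain rule gives
\begin{equation}\label{chain}
\cD[(I+\rho)\cT v]=(I+\hat\rho)\cT\cD v .
\end{equation}
The entries of $\hat\rho$ are polynomials in the derivatives of $\zeta$ and $\rho$ up to order $m$. They have no constant term and are affine in the derivatives of $\rho$. Write $\hat\rho=\hat\rho'+\hat\rho''$, where $\hat\rho'$ is the linear part. Then $|\hat\rho'|\le N\bar l$ and $|\hat\rho''|\le NK\bar l$. Together with \eqref{holder}, this shows that $\hat\rho$ satisfies \eqref{std}.

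Replace $(\zeta,\rho)$ by $(\epsilon\zeta,\epsilon\rho)$ in \eqref{chain} and differentiate at $\epsilon=0$. This gives $\cD(\rho v+\zeta\cdot\nabla v)=\zeta\cdot\nabla\cD v+\hat\rho'\cD v$. Hence
\[
\cD\big[(I+\rho)(\cT v-v)-\zeta\cdot\nabla v\big]=(I+\hat\rho)(\cT\cD v-\cD v)-\zeta\cdot\nabla\cD v+\hat\rho''\cD v .
\]
We add the bounded matrices $\int\hat\rho''\,d\pi$ to $\hat c$.
\end{proof}

For $R\ge1$ and vectors $y,y'$, define
\begin{gather*}
\theta(r)=\min(r^{p-2},R),\qquad \Phi(y)=\int_0^{|y|}(|y|-r)\theta(r)\,dr,\\
\Gamma(y,y')=\Phi(y+y')-\Phi(y)-\Phi'(y)\cdot y',\qquad \Psi(v)=\int_{\R^d}\Phi(v)\,dx .
\end{gather*}
The function $\Phi$ is convex and has a bounded continuous Hessian. It increases to $|y|^p/(p(p-1))$ as $R\to\infty$, and it equals $|y|^2/2$ if $p=2$. The properties of $\Phi$ that we need are collected in Lemma \ref{lem:Phi}. All constants below are independent of $R$. Set
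\[
\cR(v)=\frac12\int\Phi''(v)(\sigma_2^\varrho\cdot\nabla v,\sigma_2^\varrho\cdot\nabla v)\,dx+\iint\Gamma(v,\cT_2v-v)\,dx\,d\pi_2\ge0 .
\]

\begin{lemma}\label{lem:energy}
Consider a standard system, with $l_1\le N_0$ if $p>2$ and $g=0$ if $p<2$. Suppose that $\mathfrak a_p=\|f\|_p^p+\|g\|_{1,p}^p+\|h\|_{\beta/2,p,\pi}^p$ and $\mathfrak a_2$ are finite. For $v\in H^1$, put $(G,H)=\cM v+(g,h)$. Then
\[
(\Phi'(v),\cL v+f)+\frac12\int\Phi''(v)(G^\varrho,G^\varrho)\,dx+\iint\Gamma(v,H)\,dx\,d\pi_1\le N\Psi(v)-\frac12\cR(v)+N\mathfrak a_p .
\]
\end{lemma}

\begin{proof}
Write $\Psi=\Psi(v)$, $\cR=\cR(v)$, $\psi=\Phi(v)\in W^1_1$, and $(\tilde g,\tilde h)=\cC v+(g,h)$. We use the identities
\begin{align*}
\Phi''(v)(\sigma_1^\varrho\cdot\nabla v,\tilde g^\varrho)&=(\sigma_1^\varrho\cdot\nabla\Phi'(v))\cdot\tilde g^\varrho,\\
\Gamma(v,H)&=\Gamma(v,\cT_1v-v)+\Gamma(\cT_1v,\tilde h)+(\cT_1\Phi'(v)-\Phi'(v))\cdot\tilde h .
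\end{align*}
They show that the left side of the claim equals $I_1+I_2+I_3$, where
\begin{align*}
I_1&=(\Phi'(v),\cL^\circ v)+\frac12\int\Phi''(v)(\sigma_1^\varrho\cdot\nabla v,\sigma_1^\varrho\cdot\nabla v)\,dx+\iint\Gamma(v,\cT_1v-v)\,dx\,d\pi_1,\\
I_2&=(\Phi'(v),\cB v+\cM^{\circ*}\cC v)+(\Phi'(v),f+\cM^{\circ*}(g,h)),\\
I_3&=\frac12\int\Phi''(v)(\tilde g^\varrho,\tilde g^\varrho)\,dx+\iint\Gamma(\cT_1v,\tilde h)\,dx\,d\pi_1 .
\end{align*}

\emph{The term $I_1$.} We integrate by parts in the second order terms and use
\[
\Phi'(v)\cdot(\cT v-v-\zeta\cdot\nabla v)=\cT\psi-\psi-\zeta\cdot\nabla\psi-\Gamma(v,\cT v-v).
\]
This gives
\[
I_1=-\cR-\int\psi\dv b\,dx+\sum_{k=1}^2\Big(-\frac12\int\partial_ia_k^{ij}\partial_j\psi\,dx+\iint(\cT_k\psi-\psi-\zeta_k\cdot\nabla\psi)\,dx\,d\pi_k\Big).
\]
The terms with $b$ and $a_1$ are at most $N\Psi$, after one more integration by parts in the latter. For $\sigma=\sigma_2$ we have
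\[
\int\partial_ia_2^{ij}\partial_j\psi\,dx=\int\Big(2\dv\sigma^\varrho\,\sigma^\varrho\cdot\nabla\psi+\big(|\dv\sigma|^2-\partial_j\sigma^{i\varrho}\partial_i\sigma^{j\varrho}\big)\psi\Big)dx .
\]
This follows by two integrations by parts when $\sigma$ is smooth, and by mollification when $\sigma$ is Lipschitz. By \eqref{P2}, its absolute value is at most $N\Psi+N(\Psi\cR)^{1/2}$.

Since $\int\psi\,dx=\int|\det\nabla\tau|\,\cT\psi\,dx$, we also have
\[
\int(\cT\psi-\psi-\zeta\cdot\nabla\psi)\,dx=\int(1+\dv\zeta-|\det\nabla\tau|)\,\cT\psi\,dx-\int(\cT\psi-\psi)\dv\zeta\,dx .
\]
The first integral on the right is at most $NK^2\Psi$. For $k=1$, the second equals $\int\psi\,(\cT_1^*\dv\zeta_1-\dv\zeta_1)\,dx$, and by \eqref{holder} it contributes at most $N\Psi$. For $k=2$, it contributes at most $N(\Psi\cR)^{1/2}$, by \eqref{P1} and the Cauchy--Schwarz inequality. Thus $I_1\le-\cR+N\Psi+N(\Psi\cR)^{1/2}$.

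\emph{The term $I_2$.} By \eqref{cancel}, \eqref{P1}, and \eqref{P2}, the first summand is at most $N\Psi+N(\Psi\cR)^{1/2}$. By \eqref{diff} and H\"older's inequality with exponent $p\wedge2$,
\begin{equation}\label{F}
\|f+\cM^{\circ*}(g,h)\|_p\le\|f\|_p+N\|g\|_{1,p}+N\int K_1^{\beta/2}\|h(z)\|_{\beta/2,p}\,d\pi_1\le N\mathfrak a_p^{1/p}.
\end{equation}
By \eqref{P2}, the second summand is then at most $N\Psi^{1-1/p}\mathfrak a_p^{1/p}\le N(\Psi+\mathfrak a_p)$.

\emph{The term $I_3$.} Its first summand is at most $N\Psi$ if $p<2$, by \eqref{P0}. If $p\ge2$, it is at most $N\Psi+N\Psi^{1-2/p}\|g\|_p^2$, by \eqref{P0} and \eqref{P3}. For the second summand, \eqref{P4} gives
\begin{equation}\label{Gam}
\iint\Gamma(\cT_1v,\tilde h)\,dx\,d\pi_1\le N\int\big(\bar l_1^2\Psi+\|h\|_p^p+1_{p>2}\Psi^{1-2/p}\|h\|_p^2\big)\,d\pi_1\le N(\Psi+\mathfrak a_p).
\end{equation}
Young's inequality completes the proof.
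\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SIDE}]
\emph{Step 1. The case $p=2$, $s=m$.} Lemmas \ref{lem:bdd} and \ref{lem:energy} with $p=2$ show that every standard system satisfies Assumption \ref{A}$(0)$. By Lemma \ref{lem:D} and the identity $\cD^*\cD=\Lambda^{2m}$, the original system also satisfies Assumption \ref{A}$(m)$, and its data are $m$-admissible. Theorem \ref{thm:main} gives a unique solution $u$, which is the limit of the $u^\nu$ in $H^0$.

The same reasoning, with $m=1$ and $\cB=\cC=0$, shows that the pair $(\cL^\circ,\cM^\circ)$ satisfies Assumption \ref{A}$(\lambda)$ for $\lambda\in\{0,1\}$, for any number of components. This pair satisfies \eqref{Mlow} with $\lambda=0$ by Lemma \ref{lem:bdd}. If $L$ is chosen large enough, Lemma \ref{lem:energy} shows that its form obeys
\[
\cE^0(v)\ge\|v\|_2^2+\cR(v)=\|v\|_2^2+\frac12\|\sigma_2\cdot\nabla v\|_2^2+\frac12\int\|\cT_2v-v\|_2^2\,d\pi_2 .
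\]
In view of \eqref{cancel}, the operators $(\hat\cB,\hat\cC)$ therefore satisfy \eqref{pert} relative to $(\cL^\circ,\cM^\circ)$.

The process $\cD u^\nu$ solves the viscous equation for $(\cL^\circ+\hat\cB,\cM^\circ+\hat\cC)$. By \eqref{F}, its data are of the kind required in Theorem \ref{thm:noloss}. Part (iii) of that theorem, with $\lambda=0$ and $\alpha=1$, gives $\E\sup_t\|u_t^\nu-u_t\|_{m,2}\to0$. In particular, $u$ is strongly c\`adl\`ag in $H^m$.

\medskip
\emph{Step 2. The estimate for $s\in\{0,m\}$.} Call the data \emph{smooth} if they are finite sums of Schwartz functions of $x$ multiplied by bounded $\mathcal F_0$-measurable or predictable factors. For $h$, we require these factors to vanish outside sets of uniformly bounded $\pi_1$-measure. Smooth data have $\cK_{s,p}<\infty$ for all $s$ and $p$. By truncation and dominated convergence, they are dense for each of these norms.

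Let $v\in\cW^0$ solve the viscous equation of a standard system with smooth data. Write $\Psi=\Psi(v)$. The viscous term $(\Phi'(v),-\nu(1-\Delta)v)$ is non-positive by convexity. By Lemmas \ref{lem:ito} and \ref{lem:energy},
\begin{equation}\label{Psi}
d\Psi\le N(\Psi+\mathfrak a_p)\,dV+d\mathfrak m,\qquad d\mathfrak m=(\Phi'(v),G^\varrho)\,dw^\varrho+\int(\xi_1+\xi_2+\xi_3)\,\tilde\eta(dt,dz),
\end{equation}
where
\begin{gather*}
\xi_1=\Psi(\cT_1v)-\Psi(v)+(\Phi'(\cT_1v),\rho_1\cT_1v),\\
\xi_2=(\Phi'(\cT_1v),h),\qquad \xi_3=\int\Gamma(\cT_1v,\rho_1\cT_1v+h)\,dx .
\end{gather*}
Let $A=\Psi(v_0)+\int\mathfrak a_p\,dV$. Lemma \ref{lem:gron} gives $\E\int\Psi\,dV\le N\E A$. Integration by parts, a change of variables, and \eqref{P2} give
\[
|(\Phi'(v),G)|_{\ell_2}\le N\Psi+N\Psi^{1-1/p}\|g\|_p,\qquad |\xi_1|\le N\bar l_1\Psi,\qquad |\xi_2|\le N\Psi^{1-1/p}\|h\|_p .
\]
The term $\xi_3$ is controlled by \eqref{Gam}.

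For $q\in[1,2]$, the inequalities of Davis and Lenglart give
\begin{equation}\label{davis}
\E\sup_t\Big|\int_0^t\!\!\int\xi\,d\tilde\eta\Big|\le N\E\Big(\iint|\xi|^q\,d\eta\Big)^{1/q}\le N\E\Big(\iint|\xi|^q\,d\pi_1\,dV\Big)^{1/q}.
\end{equation}
We use this with $q=2$, $q=p\wedge2$, and $q=1$ for $\xi_1$, $\xi_2$, and $\xi_3$, respectively, and we use Davis's inequality for the continuous part. This yields
\begin{align*}
\E\sup_t|\mathfrak m_t|&\le N\E\Big[\Big(\int\Psi^2dV\Big)^{1/2}+A^{1/p}\sup_t\Psi^{1-1/p}+\int\Psi\,dV+A\Big]\\
&\le\frac12\E\sup_t\Psi+N\E A .
\end{align*}
Since $\Psi\le NR\|v\|_2^2$, the supremum is integrable by (B). Thus \eqref{Psi} gives $\E\sup_t\Psi\le N\E A$.

Let $R\to\infty$, and apply the result to $v=u^\nu$ and to $v=\cD u^\nu$. By Step 1 and Fatou's lemma, \eqref{est} holds for smooth data and $s\in\{0,m\}$.

\medskip
\emph{Step 3. General $s$ and $p$.} Let $S\mathsf D$ be the solution with smooth data $\mathsf D$. If $p\ne2$, choose $r\in(1,\infty)$ such that $p$ lies strictly between $2$ and $r$. By Steps 1 and 2, the paths of $S\mathsf D$ are c\`adl\`ag in $H^m_2$ and bounded in $H^m_r$. By H\"older's inequality, they are strongly c\`adl\`ag in $H^m_p$.

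To obtain \eqref{est} for $0<s<m$, we use Stein's interpolation argument. Extend $S$ to complex data, and fix times $t_1,\dots,t_j$. Consider the function
\[
\omega\longmapsto e^{(\omega-s/m)^2}\Big(\Lambda^{m\omega}\big(S\Lambda^{s-m\omega}\mathsf D\big)_{t_i}\Big)_{i\le j},\qquad 0\le\operatorname{Re}\omega\le1,
\]
where $\omega$ is here a complex variable. It takes values in $L_p(\Omega;\ell_\infty^j(L_p))$, and it is bounded, continuous, and holomorphic in the interior of the strip. The imaginary powers of $\Lambda$ are bounded on $L_p$ and on $L_p(\ell_2)$, with polynomial growth. By Step 2, the norm of this function on both boundary lines is therefore at most $N\cK_{s,p}$, with $N$ independent of $j$. Apply the three lines theorem at the point $s/m$, and let the times exhaust a dense set containing $T$. This proves \eqref{est} for smooth data.

For general data, take smooth approximations in the norm $\cK_{s,p}$. By \eqref{est}, their solutions converge, uniformly in $t$, to a process that is strongly c\`adl\`ag in $H^s_p$. This limit satisfies \eqref{est} and does not depend on the approximation. Since $s\ge1$, Lemma \ref{lem:bdd}, \eqref{diff}, and \eqref{davis} allow us to pass to the limit in probability in each term of the tested equation.

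\medskip
\emph{Step 4. Uniqueness for $p\ge2$.} Let $v$ be the difference of two $L_p$-solutions. Put $\chi=(1+|x|^2)^{-d}$ and $e=\nabla\log\chi$; the field $e$ is bounded together with all its derivatives. By H\"older's inequality, $\chi v\in\cW^0$. This process solves \eqref{SIDE} with zero data and with lower order coefficients $\upsilon'_k,\rho'_k,c'$, where
\[
\upsilon_k'=\upsilon_k-(\sigma_k\cdot e)I,\qquad I+\rho_k'=(I+\rho_k)\frac{\chi}{\cT_k\chi}.
\]
The coefficient $c'$ is the sum of bounded local terms and of $\sum_k\int(\rho_k'-\rho_k+(\zeta_k\cdot e)I)\,d\pi_k$. Taylor's formula gives $\rho_k'=\rho_k-(\zeta_k\cdot e)I+O(K_k\bar l_k)$. Hence $c'$ is bounded and, by \eqref{diff}, the new system is standard. It therefore satisfies Assumption \ref{A}$(0)$, and $\chi v=0$ by (A) and Lemma \ref{lem:gron}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coef}}

Take $d=n=1$, $V_t=t$, $Z_1=\{-1,1\}$, and an integer $k\ge2$. Let $\eta$ be a Poisson measure with $\pi_1(\{\pm1\})=k^\beta/2$, and set
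\[
X_t=\frac1k\int_0^t\!\!\int z\,\eta(ds,dz),\qquad \psi(y)=k^{-m-\gamma}\sin ky,\qquad \zeta_1(x,z)=\frac zk\big(1+\psi(x+X_{t-})\big).
\]
Let all other coefficients and free terms vanish, and fix $0\ne\varphi\in C_c^\infty$. The modified assumption holds with $K_1=N/k$ and with $N_0$ independent of $k$. Suppose that \eqref{est} is true, so that $\E\|u_t\|_{m,2}\le N$ uniformly in $k$ and $t$.

Since $\int\zeta_1\,d\pi_1=0$, the solution changes only at the atoms of $\eta$, where it is composed with $\tau_1$. At an atom with mark $z$, the process $v_t(y)=u_t(y-X_t)$ is therefore composed with $y\mapsto y+e_z(y)$, where $e_z(y)=(z/k)\psi(y-z/k)$ is non-random. Hence $\bar v=\E v$ satisfies $\|\bar v_t\|_{m,2}\le N$ and
\begin{equation}\label{mean}
\partial_t\bar v=\frac{k^\beta}2\sum_{z=\pm1}\big(\bar v(y+e_z)-\bar v\big)=-\epsilon_k\sin(1)\cos(ky)\,\bar v'+r_k,\qquad \epsilon_k=k^{\beta-1-m-\gamma}.
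\end{equation}
Here Taylor's formula gives $\|r_k\|_2\le Nk^\beta\max_z|e_z|_{0,\infty}^2\|\bar v\|_{2,2}=o(\epsilon_k)$.

Since $\epsilon_k\to0$, equation \eqref{mean} shows that $\bar v_t\to\varphi$ in $L_2$ as $k\to\infty$, uniformly in $t$. The bound in $H^2$ upgrades this to convergence in $H^1$. Testing \eqref{mean} against $\varphi'\cos ky$, we get
\[
(\bar v_T-\varphi,\varphi'\cos ky)=-\epsilon_k\Big(\frac T2\sin(1)\|\varphi'\|_2^2+o(1)\Big).
\]
Integrating by parts $m$ times shows that the left side is $O(k^{-m})$. But $k^{-m}=o(\epsilon_k)$ because $\gamma<\beta-1$. This is a contradiction.\qed

\subsection{Appendix}

We write $\asymp$ for two-sided bounds whose constants depend only on $p$.

\begin{lemma}\label{lem:Phi}
For all vectors $y,y'$ and matrices $\rho$,
\begin{gather}
\begin{gathered}
\Phi''(y)\asymp\theta(|y|)I,\qquad |\Phi'(y)|\asymp\theta(|y|)|y|,\qquad \Phi(y)\asymp\theta(|y|)|y|^2,\\
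\Gamma(y,y')\asymp\theta(|y|+|y'|)|y'|^2,
\end{gathered}\label{P0}\\
|\Phi'(y)||y'|+|\Phi(y+y')-\Phi(y)|\le N\Gamma(y,y')^{1/2}\big(\Phi(y)+\Phi(y+y')\big)^{1/2},\label{P1}\\
|\Phi'(y)||y'|\le N\big(\Phi(y)\,\Phi''(y)(y',y')\big)^{1/2},\qquad |\Phi'(y)|\le N\Phi(y)^{1-1/p},\label{P2}\\
\theta(|y|)\le N\Phi(y)^{1-2/p}\quad\text{if }p\ge2,\label{P3}\\
\Gamma(y,\rho y+y')\le N\big(|\rho|^2\Phi(y)+|y'|^p+1_{p>2}\Phi(y)^{1-2/p}|y'|^2\big).\label{P4}
\end{gather}
In \eqref{P4}, the constant also depends on a bound for $|\rho|$ if $p>2$.
\end{lemma}

\begin{proof}
For $\epsilon\in(0,1]$, the ratio $\theta(\epsilon r)/\theta(r)$ lies between $1$ and $\epsilon^{p-2}$. The eigenvalues of $\Phi''(y)$ are $\theta(|y|)$ and $\int_0^1\theta(\epsilon|y|)\,d\epsilon$. This gives the first three relations in \eqref{P0}, and also
\[
\Gamma(y,y')\asymp|y'|^2\int_0^1(1-\epsilon)\,\theta(|y+\epsilon y'|)\,d\epsilon .
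\]
Let $r=|y|+|y'|$ and $t=|y|/r$. The ratio $\theta(|y+\epsilon y'|)/\theta(r)$ lies between $1$ and $|t-\epsilon(1-t)|^{p-2}$. Since $p-2>-1$, the integral of the last expression against $(1-\epsilon)\,d\epsilon$ is bounded above and below, uniformly in $t\in[0,1]$. This completes the proof of \eqref{P0}.

Since $r\theta(r)$ is increasing, the left side of \eqref{P1} is at most $N\theta(r)r|y'|$. Since $\max(|y|,|y+y'|)\ge r/3$, we have $\Phi(y)+\Phi(y+y')\asymp\theta(r)r^2$. Thus \eqref{P1} holds. The bounds \eqref{P2} and \eqref{P3} follow from \eqref{P0} and the inequality $\theta(r)\le r^{p-2}$.

Finally, $t\mapsto\theta(|y|+t)t^2$ is increasing and doubling, so that
\[
\Gamma(y,\rho y+y')\le N\Gamma(y,\rho y)+N\Gamma(y,y').
\]
The first term is at most $N|\rho|^2\Phi(y)$. For the second, use $\theta(r)\le|y'|^{p-2}$ if $p\le2$. If $p>2$, use $\theta(r)\le N(\theta(|y|)+|y'|^{p-2})$ and \eqref{P3}.
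\end{proof}

The following form of It\^o's formula is standard; we include the argument for completeness.

\begin{lemma}\label{lem:ito}
Let $v\in\cW^0$ satisfy $dv=F\,dV+G^\varrho dw^\varrho+\int H\,\tilde\eta(dt,dz)$, where $F\in\bL^{-1}$ and $(G,H)\in\bL^0$. Then
\begin{align*}
d\Psi(v)&=\Big[(\Phi'(v),F)+\frac12\int\Phi''(v)(G^\varrho,G^\varrho)\,dx+\iint\Gamma(v,H)\,dx\,d\pi_1\Big]dV\\
&\quad+(\Phi'(v),G^\varrho)\,dw^\varrho+\int\big(\Psi(v_{t-}+H)-\Psi(v_{t-})\big)\,\tilde\eta(dt,dz).
\end{align*}
\end{lemma}

\begin{proof}
Fix $r>d/2$. The spatial mollification $v^\epsilon$ of $v$ is an $H^r$-valued semimartingale. On $H^r$, the functional $\Psi$ is twice differentiable, and its derivatives are uniformly continuous on bounded sets. It\^o's formula in Hilbert space \cite[Section 27]{Me82} gives the claim for $v^\epsilon$.

Since $\Phi''$ is bounded and continuous, $\Phi'(v^\epsilon)\to\Phi'(v)$ in $H^1$ a.e. The drift terms converge, and for fixed $R$ they are dominated by a constant multiple of
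\[
\|v\|_{1,2}\|F\|_{-1,2}+\|G\|_2^2+\int\|H\|_2^2\,d\pi_1 .
\]
Write $\Psi(v+H)-\Psi(v)=(\Phi'(v),H)+\int\Gamma(v,H)\,dx$. After localizing so that $\|v_{t-}\|_2$ is bounded, the stochastic integrals of $(\Phi'(v^\epsilon),G^\epsilon)$ and $(\Phi'(v^\epsilon),H^\epsilon)$ converge in $L^2(\Omega)$. The remaining one converges in $L^1(\Omega)$, by \eqref{davis} with $q=1$.
\end{proof}

\end{document}
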